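\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{corollary}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\U}{\mathbb{U}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\e}{\mathrm{e}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\PP}{\mathcal{P}}
\newcommand{\QQ}{\mathcal{Q}}
\newcommand{\DD}{\mathcal{D}}
\newcommand{\MM}{\mathcal{M}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\al}{\alpha}
\newcommand{\ep}{\varepsilon}

\title{Slowly Growing Exponential Sums with Multiplicative Coefficients}
\author{Claude}
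\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $f$ be a multiplicative function with $|f|\in\{0,1\}$ whose support has positive density, and let $S_f(x,\al)=\sum_{n\le x}f(n)\e(n\al)$. We show that if $S_f(x,\al)\ll\exp((\log x)^c)$ with $c<1/2$ on a set of $\al$ of positive measure, then $f$ is the convolution of a twisted Dirichlet character with a function whose absolute partial sums grow at a comparable rate. We also prove a converse. For completely multiplicative unimodular $f$, the maximal order at almost every $\al$ either exceeds every power of $\log x$ or equals $(\log x)^{k+o(1)}$ for an integer $k$. The second case occurs exactly when $f$ is a twisted character modified at $k$ primes. The M\"obius and Liouville exponential sums are $\Omega(\exp((\log x)^{1/2-\ep}))$ at almost every $\al$.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

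\subsection{Background and motivation}
For a multiplicative function $f$ and a real number $\al$, write
\[S_f(x,\al):=\sum_{n\le x}f(n)\e(n\al),\qquad \e(\al):=e^{2\pi i\al}.\]
If $f$ has no additive structure, one expects this sum to reach size about $\sqrt x$ at a typical frequency. If $f$ is a twisted Dirichlet character $\chi(n)n^{it}$, it is bounded at every irrational frequency. The inverse problem asks whether closeness to a twisted character is the only possible reason for slow growth.

For bounded sums, this question grew out of Tao's solution \cite{Tao1} of the Erd\H{o}s discrepancy problem. Klurman, Mangerel, Pohoata and Ter\"av\"ainen \cite{KMPT} studied it at $\al=0$, and Bazin, Pylaiev and Tyrrell \cite{BPT} at an arbitrary frequency. The latter authors obtained their strongest general conclusion when the sum is bounded on a set of $\al$ of positive measure \cite[Theorem 1.3]{BPT}.

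Many natural examples lie just beyond the bounded range. Changing a character at a single prime can give partial sums of order $\log x$ \cite{BCC}. It is conjectured in \cite{KMPT} that changing it at $k$ primes gives partial sums $\Omega((\log x)^k)$; see \cite{ACR} for progress. One would like to know how fast such examples grow, and whether there are others.

The arguments for bounded sums begin with Tao's theorem on two-point correlations \cite{Tao2}. Correlation estimates have since been strengthened by Helfgott and Radziwi{\l}{\l} \cite{HR}, Pilatte \cite{Pil} and OpenAI \cite{OAI}. For the M\"obius function, Lichtman \cite{Lic} and Hughes \cite{Hug} save a factor $(\log x)^{1-\ep}$. However, bounding correlations one shift at a time with such a saving controls only intervals of logarithmic length. It cannot distinguish growth like $(\log x)^{10}$ from growth like $\sqrt x$.

A parallel line of work assumes that $\int_0^1|S_f(x,\al)|\,d\al$ is small. Here Pandey and Radziwi{\l}{\l} \cite{PR} and Bazin and Klurman \cite{BK} have inverse theorems which allow a small power of $x$. Their hypothesis constrains the whole circle. It does not follow from a bound at almost every $\al$, since the integral could be carried by a set of small measure.

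\subsection{Main results}
Let $\U$ be the unit circle and $\T=\R/\Z$. We work with the same class of functions as \cite{BPT}:
\[\MM:=\Big\{f:\N\to\U\cup\{0\}\text{ multiplicative}:\ \sum_{p:f(p)=0}\frac1p<\infty\Big\}.\]
Given $f\in\MM$, a primitive character $\chi$ (possibly of conductor $1$) and $t\in\R$, define $h$ and $H$ by
\begin{equation}\label{defh}
f=\big(\chi(n)n^{it}\big)*h,\qquad H(x):=\sum_{d\le x}|h(d)|.
\end{equation}
Thus $h$ is multiplicative and $h(p^v)=f(p^v)-\chi(p)p^{it}f(p^{v-1})$. Our main theorem says that $H$ governs the growth at a typical frequency, throughout the range below $\exp((\log x)^{1/2-\ep})$.

\begin{thm}\label{main}
Let $f\in\MM$ and $0<c<1/2$. Let $\Psi\ge1$ be non-decreasing, with $\Psi(x)\ll\exp((\log x)^c)$. Suppose that
\[S_f(x,\al)\ll_\al\Psi(x)\]
for all $\al$ in a set of positive measure. Then there are a primitive character $\chi$ and $t\in\R$ such that
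\[H(x)\ll\Psi(x^{200})(\log\log x)^2.\]
Conversely, for any $\chi$ and $t$, and for almost all $\al$,
\[S_f(x,\al)\ll_\al H(x^2)\log x\,(\log\log x)^2.\]
\end{thm}

For completely multiplicative functions we find the exact logarithmic exponent, and it is always an integer or infinite. Put
\[k(f):=\min_{\chi\text{ primitive},\ t\in\R}\#\{p:f(p)\ne\chi(p)p^{it}\}\in\{0,1,2,\dots\}\cup\{\infty\}.\]

\begin{thm}\label{integer}
Let $f:\N\to\U$ be completely multiplicative. For almost all $\al$,
\[\limsup_{x\to\infty}\frac{\log(2+|S_f(x,\al)|)}{\log\log x}=k(f).\]
Moreover, if $k=k(f)$ is finite and positive, then for almost all $\al$
\[\limsup_{x\to\infty}\frac{|S_f(x,\al)|}{(\log x)^k}=\infty\qquad\text{and}\qquad S_f(x,\al)\ll_\al(\log x)^k(\log\log x)^3.\]
\end{thm}

\subsection{Discussion of results}
If $H(x)=x^{o(1)}$, then $\sum_p|f(p)-\chi(p)p^{it}|/p$ converges. If instead $f$ is a unimodular multiplicative function restricted to the $r$-free integers, then $|h(p^r)|=1$ for all large $p$, whatever $\chi$ and $t$ are. Theorem \ref{main} therefore has the following consequence.

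\begin{corollary}\label{mobius}
Let $f\in\MM$ be non-pretentious, or let $f$ be the restriction of a multiplicative function $\N\to\U$ to the $r$-free integers, where $r\ge2$. Then for almost all $\al$ and every $c<1/2$,
\[\limsup_{x\to\infty}\frac{|S_f(x,\al)|}{\exp((\log x)^c)}=\infty.\]
This applies in particular to the M\"obius and Liouville functions.
\end{corollary}

We know of no earlier lower bound for the M\"obius sum which holds at almost every frequency and exceeds all powers of $\log x$.

\begin{remark}
Theorem \ref{main} contains a zero--one law. The set of $\al$ at which $S_f(x,\al)$ is bounded by some power of $\log x$ has full measure if $H$ is so bounded for some $\chi,t$. Otherwise it has measure zero. The same is true for the growth rate $\exp((\log x)^{\theta+o(1)})$, for each $0\le\theta<1/2$.
\end{remark}

\begin{remark}
Theorem \ref{integer} proves the analogue of the conjecture of \cite{KMPT} at almost every frequency. It also shows that modified characters are the only completely multiplicative unimodular examples of polylogarithmic growth there. It makes no assertion about a prescribed frequency such as $\al=0$.
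\end{remark}

\begin{remark}
Corollary \ref{mobius} is still far from the expected size $x^{1/2+o(1)}$. The restriction $c<1/2$ arises as follows. To rule out growth $e^Z$ at height $N$, we use the independence of divisibility by about $Z$ primes, each larger than $e^Z$. This requires $e^{Z^2}\le N$.
\end{remark}

\subsection{Overview of the paper}
\begin{itemize}
\item In Section \ref{s2} we show that slow growth on a set of positive measure forces almost all the $L^2$ mass of $S_f$ onto major arcs. This is the main step. High moments of divisibility operators were introduced into this subject in \cite{HR,Pil}. The device of attaching many auxiliary prime divisors to an integer is taken from the method of OpenAI and L\"u--Wang--Wu, as presented in \cite{Lic}. The new ingredient is to use two sets of primes. The first gives an operator with very small rows which almost fixes $f$. The contribution of the second can then be estimated by the matrix Bernstein inequality, with no analysis of paths and no loss in the number of shifts.
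\item In Section \ref{s3} we find $\chi$ and $t$, using the method of Matom\"aki and Radziwi{\l}{\l} \cite{MR}. A related passage from major arcs to characters appears in \cite{PR}.
\item In Section \ref{s4} we improve the resulting weak approximation of $f(p)$ by $\chi(p)p^{it}$ to one with a power saving. Selecting scales at which the large primes are harmless is an idea from \cite{KMT,BK}.
\item In Section \ref{s5} we prove the lower bounds. As in \cite{BPT}, we combine asymptotics at rational points with the Duffin--Schaeffer theorem of Koukoulopoulos and Maynard \cite{KM}.
\item In Section \ref{s6} we prove the upper bounds.
\end{itemize}

\section{Reduction to the major arcs}\label{s2}

Throughout Sections \ref{s2}--\ref{s4} we assume the hypotheses of the first part of Theorem \ref{main}. Passing to a subset, we fix $E\subseteq\T$ of measure $1/W>0$ such that
\begin{equation}\label{hyp}
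S_f(x,\al)\ll\Psi(x)\qquad\text{uniformly for }\al\in E,\ x\ge1.
\end{equation}
Implied constants may depend on $f,c,\Psi$ and $E$. Since $f\in\MM$, the function $|f|^2$ has a mean value $\delta>0$.

Let $\eta=\min(c,1-2c)/5$. For large $N$ put
\begin{equation}\label{param}
\LL=\log N,\quad Z=\LL^c,\quad J=\LL^\eta,\quad L=\lceil e^{4Z}\rceil,\quad R=L^6,\quad P=e^{ZJ}.
\end{equation}
Let $\mathfrak M$ be the set of $\theta\in\T$ within $P^{-1/2}$ of a fraction with denominator at most $R$.

\begin{prop}\label{major}
For every large $N$ there is $x\in[Ne^{-Z},N]$ such that
\[\int_{\T\setminus\mathfrak M}|S_f(x,\theta)|^2\,d\theta=o(x)\qquad(N\to\infty).\]
\end{prop}

\subsection{Preliminary lemmas}
We use the set $E$ through the following filter.

\begin{lem}\label{filter}
There is a trigonometric polynomial $K$ of degree less than $L$, with $0\le K\le W$ and $\int_\T K=1$, such that for every sequence $g$ and every $x\ge L$,
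\[\int_\T K(\theta)|S_g(x,\theta)|^2\,d\theta\le\frac{8x}{L}\sup_{\al\in E,\ y\le x}|S_g(y,\al)|^2.\]
\end{lem}
\begin{proof}
Let $K$ be the convolution of $W\one_E$ with the Fej\'er kernel $L^{-1}|\sum_{n\le L}\e(n\theta)|^2$. By Parseval's identity, the integral is the average over $\al\in E$ of
\[\frac1L\sum_{n\in\Z}\Big|\sum_{\substack{n<m\le n+L\\1\le m\le x}}g(m)\e(m\al)\Big|^2.\]
At most $2x$ of the inner sums are non-empty, and each is a difference of two partial sums.
\end{proof}

\begin{lem}\label{bernstein}
Let $X_i$ be finitely many independent Hermitian $r\times r$ random matrices of mean zero. Suppose that $\|X_i\|\le\ep^2$ and $\|\sum_i\E X_i^2\|\le\ep^2$, where $0<\ep\le1$. Then $\E\|\sum_iX_i\|^k\le3r(3k\ep)^k$ for all integers $k\ge1$.
\end{lem}
\begin{proof}
The matrix Bernstein inequality \cite[Theorem 1.4]{Tro} bounds the probability that $\|\sum X_i\|\ge s$ by $2r\exp(-s^2/(2\ep^2+2\ep^2s/3))$. For $s\ge\ep$ this is at most $3re^{-s/(3\ep)}$, and for $s<\ep$ the latter bound is trivial. Now integrate.
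\end{proof}

The next lemma is a form of Brun's pure sieve.

\begin{lem}\label{brun}
Let $\PP$ be a set of primes up to $y$, let $q_0$ be coprime to them, and let $h_1,\dots,h_m\in\Z$. Suppose that $|\Phi(n)|\le1$, and that $\Phi(n)$ is determined by $n\bmod q_0$ and by which primes of $\PP$ divide which $n+h_i$. Put $\Lambda=m\sum_{p\in\PP}1/p$. For odd $D$, the average of $\Phi$ over an interval of integers $I$ differs from its mean over a period by
\[O\Big(\frac{e^\Lambda\Lambda^{D+1}}{(D+1)!}+\frac{q_0(2my)^{2D}}{|I|}\Big).\]
\end{lem}
\begin{proof}
Call $p\in\PP$ active if it divides some $n+h_i$. This happens for at most $m$ residues modulo $p$. Partition $\Z$ into atoms according to $n\bmod q_0$, the set $T$ of active primes, and the residues of $n$ modulo those primes. As $\Phi$ is constant on atoms, it suffices to bound the total amount by which their frequencies in $I$ fall short of their densities.

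The atoms with $|T|>D$ have total density at most $\Lambda^{D+1}/(D+1)!$. There are at most $q_0(2my)^D$ other atoms. For each, apply the Bonferroni inequality of order $D$ to the condition that no prime outside $T$ is active. This minorises the indicator of the atom by a signed sum of at most $(2my)^D$ indicators of residue classes. The mean of the minorant falls short of the density by at most
\[\frac1{q_0}\prod_{p\in T}\frac1p\cdot\frac{\Lambda^{D+1}}{(D+1)!}.\]
These losses sum to at most $e^\Lambda\Lambda^{D+1}/(D+1)!$. Finally, the frequency of a residue class in $I$ is within $1/|I|$ of its density.
\end{proof}

\subsection{An operator with small rows}
Let $\PP$ be the set of primes in $(\LL^{10},e^J]$ with $f(p)\ne0$, and let $\QQ$ be the set of primes in $(P,P^2]$. Then
\[\sum_{p\in\PP}\frac1p\to\infty,\qquad \sigma:=\sum_{q\in\QQ}\frac1q\to\log2.\]
Let $\DD$ be the set of products of $j=\lfloor J\rfloor$ distinct primes of $\PP$. Its elements are at most $e^{J^2}\le e^Z$. In this section $d$ always ranges over $\DD$ and $q$ over $\QQ$. Write $\rho(n)$ for the number of $d$ dividing $n$.

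We work in the space $\ell^2(\{(n,d):n\in\Z,\ d\mid n\})$. Put
\[\psi(n,d)=f(n)\one_{1\le n\le N},\qquad V=\sum_d\frac Nd\ge Ne^{-Z}.\]
Let $M$ be the orthogonal projection which averages over $d\mid n$ for each fixed $n$, so that $M\psi=\psi$. For $r\in\{1\}\cup\QQ$, let $\Pi_r$ be multiplication by $\one_{r\mid n}$. For a trigonometric polynomial $u(\theta)=\sum_k\widehat u(k)\e(k\theta)$, define
\[(u[r]\phi)(n,d)=\sum_k\widehat u(k)\phi(n-kdr,d).\]
For each $d$, this operator multiplies $\sum_m\phi(dm,d)\e(m\theta)$ by $u(r\theta)$. Hence $\|u[r]\|\le\|u\|_\infty$, and $u[r]$ is positive semidefinite when $u\ge0$. It commutes with restriction of $n$ to any residue class modulo $r$.

We have $f(drm)=f(dr)f(m)$ for all but at most $\LL^{-9}N/(dr)$ of the integers $m\le N/(dr)$. It follows that
\begin{equation}\label{mass}
\|\psi\|^2=(\delta+o(1))V,\qquad\sum_q\|\Pi_q\psi\|^2=(\sigma\delta+o(1))V.
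\end{equation}
The same observation, together with \eqref{hyp}, Lemma \ref{filter} and $K^2\le WK$, gives
\begin{equation}\label{hole}
\|K[r]\Pi_r\psi\|^2\ll\LL^{-9}V/r\qquad(r\in\{1\}\cup\QQ).
\end{equation}

Let $w=1-K$, so that $|w|\le W$ and $\widehat w(0)=0$. When $\rho(n)>0$, put
\[\beta(n)=\frac1{\rho(n)}\sum_{d\mid n}\sum_k|\widehat w(k)|^2\,\one\big[\text{some $p\in\PP$ with $p\nmid d$ divides both $n$ and $k$}\big].\]
Call $n$ \emph{good} if it has at least $j+j_0$ prime factors in $\PP$, where $j_0=\lceil4/\eta\rceil$, and $\beta(n)\le\LL^{-4}$. This depends only on which primes of $\PP$ divide $n$. A good $n$ satisfies $\rho(n)\ge\binom{j+j_0}{j_0}\gg\LL^4$. Let $G$ be restriction to good $n$, and define the self-adjoint operator
\[A=GM\,w[1]\,MG,\qquad\|A\|\le W.\]

\begin{lem}\label{rows}
We have $\|A\psi-\psi\|^2=o(V)$. If $\Pi$ restricts $n$ to any residue class modulo any $q\in\QQ$, then $\|\Pi A\|^2\ll\LL^{-4}$.
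\end{lem}
\begin{proof}
By the Tur\'an--Kubilius inequality, only $o(N/d)$ integers $m\le N/d$ have fewer than $j_0$ prime factors in $\PP$ not dividing $d$, uniformly in $d$. An integer $0<|k|<L$ has at most $\LL$ prime factors, so
\[\sum_{n\le N}\rho(n)\beta(n)\le\sum_d\sum_{k\ne0}|\widehat w(k)|^2\sum_{p\in\PP,\ p\mid k}\frac N{dp}\ll\LL^{-9}V.\]
Thus $\|G\psi-\psi\|^2=o(V)$. The first claim follows from this, $M\psi=\psi$ and \eqref{hole} with $r=1$.

For good $n$, let $u_n$ be the unit vector which is constant on the pairs $(n,d)$ and zero elsewhere. The range of $A$ is contained in the closed span of these vectors, and
\[\|Au_n\|^2=\sum_{n'\text{ good}}\frac1{\rho(n)\rho(n')}\Big|\sum_{d\mid(n,n')}\widehat w\Big(\frac{n'-n}d\Big)\Big|^2.\]
Those $n'$ for which the inner sum has just one term contribute $O(\LL^{-4}\|w\|_2^2)$, because $\rho(n')\gg\LL^4$. Suppose it has several terms. Then for each $d$ in it, some $p\in\PP$ with $p\nmid d$ divides $n$ and $(n'-n)/d$. By Cauchy--Schwarz, all such $n'$ together contribute at most $\beta(n)$. So $\|Au_n\|^2\ll\LL^{-4}$.

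The operator $A$ changes the first coordinate by less than $Le^Z<P/2$. As $n$ runs through one class modulo $q$, the vectors $Au_n$ therefore have disjoint supports. This gives $\|\Pi A\|^2=\|A\Pi\|^2\ll\LL^{-4}$.
\end{proof}

\subsection{Removing the divisibility condition}
Define the positive semidefinite operators
\[B_q=(W-K)[q],\qquad B=\sum_q\Pi_qB_q,\qquad\overline B=\sum_q\frac1qB_q.\]

\begin{lem}\label{decouple}
We have $\langle A\psi,(B-\overline B)A\psi\rangle=o(V)$.
\end{lem}
\begin{proof}
Let $Y=A(B-\overline B)A$ and $\ell=\lceil ZJ\rceil$, so that $P\le e^\ell$. A product of at most $\ell$ copies of $Y$ changes the first coordinate by at most $P^3$. At most $P^4$ pairs have first coordinate within $P^3$ of a given integer. Since $|\psi|\le1$, Cauchy--Schwarz gives
\begin{equation}\label{local}
\|Y^\ell\psi\|^2\le P^4\sum_{|n|\le2N}t(n),\qquad t(n):=\sum_{d\mid n}\|Y^\ell\one_{(n,d)}\|^2.
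\end{equation}
The function $t$ is periodic modulo the product of the primes in $\PP\cup\QQ$.

We first bound its mean over a period. Choose $n$ uniformly from a period, condition on its residues modulo the primes of $\PP$, and measure first coordinates relative to $n$. The space, $A$ and the $B_q$ are now fixed. The $\Pi_q$ are independent, and $\Pi_q$ restricts to a uniformly random class modulo $q$.

Let $X_q$ be the compression of $A\Pi_qB_qA=(\Pi_qA)^*B_q(\Pi_qA)$ to the pairs within $P^3$ of $n$. The corresponding compression of $Y$ is $Y'=\sum_q(X_q-\E X_q)$, and $t(n)\le P\|Y'\|^{2\ell}$. The $X_q$ are positive semidefinite. They satisfy $\|X_q\|\ll\LL^{-4}$ by Lemma \ref{rows}, and $\|\E X_q\|\le W^3/q$. Hence
\[\Big\|\sum_q\E(X_q-\E X_q)^2\Big\|\le\Big\|\sum_q\E X_q^2\Big\|\ll\LL^{-4}.\]
Apply Lemma \ref{bernstein} with $\ep\asymp\LL^{-2}$. As $c+\eta<1/2$, we obtain
\begin{equation}\label{model}
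\E\,t(n)\le3P^5\big(O(\ell\LL^{-2})\big)^{2\ell}\le\LL^{-3\ell}.
\end{equation}

Next we pass from a period to the interval $|n|\le2N$. Expand $t(n)=\sum_{d\mid n}\langle Y^{2\ell}\one_{(n,d)},\one_{(n,d)}\rangle$. Each copy of $Y$ requires a choice of one prime $q$, three Fourier indices and four elements of $\DD$. So $t$ is a linear combination of functions $\Phi$ as in Lemma \ref{brun}, with coefficients of total size at most $P^{7\ell}\le e^{7\ell^2}$, and with
\[q_0\le P^{4\ell},\qquad m=6\ell+1,\qquad y=e^J.\]
Take $D$ odd with $D=\ell^2J+O(1)$. Then $\Lambda\ll\ell\log\LL=o(D)$. Also $q_0(2my)^{2D}\le\exp(O(Z^2J^4))=N^{o(1)}$, because $2c+4\eta<1$. The error for each $\Phi$ is thus $O(e^{-D})$, and the total error is $O(\LL^{-3\ell})$.

Now \eqref{mass}, \eqref{local} and \eqref{model} give $\|Y^\ell\psi\|^2\le\LL^{-2\ell}\|\psi\|^2$ for large $N$. Since $Y$ is self-adjoint, Jensen's inequality for its spectral measure yields $|\langle\psi,Y\psi\rangle|\le\LL^{-1}\|\psi\|^2$.
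\end{proof}

\begin{proof}[Proof of Proposition \ref{major}]
We have
\[B\psi=W\sum_q\Pi_q\psi-\sum_qK[q]\Pi_q\psi.\]
The first sum has squared norm at most $(\sigma+\sigma^2)V$. In the second, the term indexed by $q$ is supported on multiples of $q$ in $[-2N,2N]$. At most $\LL$ terms are non-zero at any $n\ne0$, and $n=0$ contributes $P^{O(1)}$. By \eqref{hole}, the second sum has squared norm $o(V)$. Therefore
\[\|B\psi\|^2\ll V,\qquad\langle\psi,B\psi\rangle=(W\sigma\delta+o(1))V.\]
As $B$ is positive semidefinite, Lemma \ref{rows} gives
\[\langle A\psi,BA\psi\rangle\ge\langle\psi,B\psi\rangle-2\|B\psi\|\|A\psi-\psi\|=(W\sigma\delta+o(1))V.\]
On the other hand, $\|\overline B\|\ll1$, so Lemmas \ref{rows} and \ref{decouple} give
\[\langle A\psi,BA\psi\rangle=\langle\psi,\overline B\psi\rangle+o(V)=(W\sigma\delta+o(1))V-\sum_q\frac1q\langle\psi,K[q]\psi\rangle.\]
Write $K_*(\theta)=\sum_qK(q\theta)/q\ge0$. Comparing the last two displays, we find that
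\[\sum_d\int_\T K_*(\theta)|S_f(N/d,\theta)|^2\,d\theta=o(V).\]
Hence some $x=N/d$ satisfies $\int K_*|S_f(x,\cdot)|^2=o(x)$.

It remains to check that $K_*\ge1/2$ outside $\mathfrak M$. Let $\theta\notin\mathfrak M$ and $0<|k|<L$. Choose a reduced fraction $a/r$ with $r\le\sqrt P$ and $|k\theta-a/r|\le1/(r\sqrt P)$. Then $r>L^5$, by the definition of $\mathfrak M$. Vinogradov's estimate \cite[Chapter 25]{Dav} bounds $\sum_{p\le y}\e(kp\theta)\log p$ by $O((yr^{-1/2}+y^{4/5}+\sqrt{yr})\log^4y)$. Partial summation gives $\sum_q\e(kq\theta)/q\ll L^{-2}$. Since $\widehat K(0)=1$ and $|\widehat K(k)|\le1$, it follows that $K_*(\theta)=\sigma+O(1/L)\ge1/2$.
\end{proof}

\section{Finding the character}\label{s3}

We use the pretentious distance
\[\D^2(f,g;y,x)=\sum_{y<p\le x}\frac{1-\operatorname{Re}f(p)\overline{g(p)}}p,\]
which satisfies the triangle inequality. We write $n\sim X$ for $X<n\le2X$. We also need Gallagher's hybrid large sieve \cite{Gal}: for $T\ge1$,
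\begin{equation}\label{ls}
\sum_{r\le R}\ \sideset{}{^*}\sum_{a\bmod r}\int_{-T}^T\Big|\sum_nb_n\e(an/r)n^{it}\Big|^2dt\ll\sum_n(R^2T+n)|b_n|^2.
\end{equation}
The same bound holds with the primitive characters of conductor at most $R$ in place of the functions $\e(an/r)$.

\subsection{A single scale}

\begin{prop}\label{onescale}
For every large $N$ there are a primitive character $\chi$ of conductor at most $R$ and a real $|t|\le N$ such that $\D^2(f,\chi(n)n^{it};R,N)\ll\log\log\LL$.
\end{prop}
\begin{proof}
Let $x$ be given by Proposition \ref{major}.

\emph{Step 1: extracting two primes.} Let $P_1\in[R,R^2]$ and $P_2\in[x^{3/4},x^{4/5}]$ be powers of two, and let $X=x/(8P_1P_2)$. Define
\[b_{P_1,P_2}(n)=\sum_{\substack{p_1p_2m=n\\p_1\sim P_1,\ p_2\sim P_2,\ m\sim X}}f(p_1)f(p_2)f(m),\qquad b=\sum_{P_1,P_2}b_{P_1,P_2}.\]
These sequences are supported in $(x/8,x]$. Since $|b(n)|$ is at most the number of prime factors of $n$ in $(R,2R^2]$, we have $\sum|b(n)|^2\ll x$. Multiplicativity gives $|\sum b(n)\overline{f(n)}|\gg x$, the terms with $p_1\mid m$ being negligible. By Parseval's identity and Proposition \ref{major}, $\int_{\mathfrak M}|S_b(x,\theta)|^2d\theta\gg x$.

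There are $O(\log R\log x)$ pairs $(P_1,P_2)$. By the triangle inequality, for one of them the sequence $b'=(\log P_1)(\log P_2)b_{P_1,P_2}$ satisfies $\int_{\mathfrak M}|S_{b'}(x,\theta)|^2d\theta\gg x$.

\emph{Step 2: passing to Dirichlet polynomials.} Any sequence $a_n$ supported in $(x/8,x]$ satisfies
\[\int_{|\beta|\le P^{-1/2}}\Big|\sum_na_n\e(n\beta)\Big|^2d\beta\ll x\int_\R\Big|\sum_na_nn^{-1+it}\Big|^2\frac{dt}{1+Pt^2/x^2}.\]
Indeed, by duality the left side equals $|\sum a_nu(n)|^2$ for some function $u$ on $\R$ with $\|u\|_2=1$ and $\|u'\|_2\le2\pi P^{-1/2}$. Let $v(s)=e^su(e^s)\phi(e^s/x)$, where $\phi\in C_c^\infty(0,\infty)$ equals $1$ on $[1/8,1]$. Then $\int|\widehat v(t)|^2(1+Pt^2/x^2)\,dt\ll x$, and the claim follows from Fourier inversion and Cauchy--Schwarz.

Apply this on each arc of $\mathfrak M$. Since $|b'|\le\LL^3$, the range $|t|>T_0:=xP^{-1/4}$ is negligible by \eqref{ls} and dyadic summation. Hence
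\[\sum_{r\le R}\ \sideset{}{^*}\sum_{a\bmod r}\int_{-T_0}^{T_0}\Big|\sum_nb'(n)\e(an/r)n^{-1+it}\Big|^2dt\gg1.\]
For a primitive character $\chi$ whose conductor divides $r$, put
\[\Theta_{r,\chi}(n)=\varphi(r)^{-1/2}\sideset{}{^*}\sum_{a\bmod r}\overline\chi(a)\e(an/r).\]
Then $\Theta_{r,\chi}(pn)=\chi(p)\Theta_{r,\chi}(n)$ for primes $p>R$. By orthogonality of characters,
\begin{equation}\label{product}
\sum_\chi\int_{-T_0}^{T_0}|F_1(\chi,t)|^2|F_2(\chi,t)|^2\mathcal F(\chi,t)\,dt\gg1,
\end{equation}
where $\chi$ runs over primitive characters of conductor at most $R$, and
\[F_i(\chi,t)=\log P_i\sum_{p\sim P_i}\frac{f(p)\chi(p)}{p^{1-it}},\qquad\mathcal F(\chi,t)=\sum_{\substack{r\le R\\\operatorname{cond}\chi\mid r}}\Big|\sum_{m\sim X}\frac{f(m)\Theta_{r,\chi}(m)}{m^{1-it}}\Big|^2.\]

\emph{Step 3: a large value of $\mathcal F$.} Let $\mathcal E$ be the set of pairs $(\chi,t)$ in \eqref{product} with $|F_1|>\LL^{-2}$. Undoing the character expansion and using \eqref{ls}, with $R^2T_0\le x/P_1$, gives $\sum_\chi\int|F_2|^2\mathcal F\ll\LL^2$. So the complement of $\mathcal E$ contributes $o(1)$ to \eqref{product}. Next apply the large sieve to $F_1^k$, where $k=\lceil\log x/\log P_1\rceil\ll\LL/Z$. The total measure of $\mathcal E$ is then
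\[\ll\LL^{4k}(2P_1)^k\,k!\,\Big((\log P_1)^2\sum_{p\sim P_1}p^{-2}\Big)^k\le\LL^{O(k)}=x^{o(1)}.\]

We claim that the integral of $|F_2|^2$ over $\mathcal E$ is $O(1)$. Let $\nu=1*\lambda\ge0$ be a Selberg sieve weight of level $x^{1/100}$. Thus $\nu(p)=1$ for $p\sim P_2$, $|\lambda_d|\le x^{o(1)}$ and $\sum_{n\le3P_2}\nu(n)\ll P_2/\log x$. Fix a smooth $\phi\ge0$ supported in $[1/2,3]$ and equal to $1$ on $[1,2]$, and put $v_n=\nu(n)\phi(n/P_2)(\log P_2)/n$. For $|u|\le x$,
\begin{equation}\label{kernel}
\sum_nv_n\chi(n)\overline{\chi'}(n)n^{iu}\ll\frac{\one_{\chi=\chi'}}{1+u^2}+x^{-1/10}.
\end{equation}
To see this, expand $\nu$, use Mellin inversion, and move the contour to the critical line. By the convexity bound, the new integral is $\ll x^{1/200+1/4+o(1)}P_2^{-1/2}\ll x^{-1/10}$. There is a pole only when $\chi=\chi'$. Its residue is $C_\chi P_2^{iu}\widetilde\phi(iu)$, where $\widetilde\phi$ is the Mellin transform and $C_\chi$ does not depend on $u$. Taking $u=0$ and using $\sum v_n\ll1$ shows that $C_\chi\ll1$, which proves \eqref{kernel}.

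We can write $F_2=\sum_na_nv_n^{1/2}\chi(n)n^{it}$ with $\sum|a_n|^2\ll1$. The claim now follows by duality, on applying Schur's test to the kernel \eqref{kernel} on $\mathcal E$. Since $F_1\ll1$, we deduce from \eqref{product} that $\mathcal F(\chi,t)\gg1$ for some $(\chi,t)\in\mathcal E$.

\emph{Step 4: applying Hal\'asz's theorem.} For this pair there is $\Theta=\sum_rc_r\Theta_{r,\chi}$, with $\sum|c_r|^2=1$, such that
\begin{equation}\label{theta}
\Big|\sum_{m\sim X}f(m)\Theta(m)m^{-1+it}\Big|\gg1.
\end{equation}
Write $m=sn$, where the prime factors of $s$ are at most $R$ and those of $n$ exceed $R$. Then $\Theta(m)=\Theta(s)\chi(n)$. The $\Theta_{r,\chi}$ are orthonormal in mean, so $|\Theta|^2$ has mean $1$. Hence
\[\sum_s\frac{|\Theta(s)|^2}s=\sum_s\frac1s=\prod_{p\le R}\Big(1-\frac1p\Big)^{-1}\ll Z.\]
By Cauchy--Schwarz, $\sum_s|\Theta(s)|/s\ll Z$. By Cauchy--Schwarz and Rankin's trick, the terms $s>\sqrt X$ contribute $o(1)$ to this sum.

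Let $g(n)=f(n)\chi(n)n^{it}$ if $n$ has no prime factor up to $R$, and let $g(n)=0$ otherwise. From \eqref{theta} and partial summation we obtain $y\in[x^{1/12},x]$ with $|\sum_{n\le y}g(n)|\gg y/Z$. The Hal\'asz--Montgomery--Tenenbaum inequality \cite[Chapter III.4]{Ten} states that
\[\frac1y\sum_{n\le y}g(n)\ll(1+\mathfrak m)e^{-\mathfrak m}+(\log y)^{-1/2},\qquad\mathfrak m=\min_{|\tau|\le\log y}\D^2(g,n^{i\tau};1,y).\]
As $c<1/2$, this gives $\mathfrak m\le\log Z+O(\log\log Z)$. The primes up to $R$ contribute $\log Z+O(1)$ to $\mathfrak m$. For the minimising $\tau$ we therefore have $\D^2(f,\overline\chi(n)n^{i(\tau-t)};R,y)\ll\log\log Z$. The primes in $(y,N]$ add $O(1)$.
\end{proof}

\subsection{Comparing scales}
The next argument is standard; compare \cite[Section 2]{BK}.

\begin{prop}\label{allscales}
There are a primitive character $\chi$ and $t\in\R$ such that, for all large $x$,
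\[\D^2\big(f,\chi(n)n^{it};e^{\sqrt{\log x}},x\big)\ll\log\log\log x.\]
\end{prop}
\begin{proof}
Let $(\chi_k,t_k)$ be given by Proposition \ref{onescale} at $N_k=\exp(2^k)$. Take $N=N_k$ and $y=\exp(\LL^{3/4})$, and put $\xi=\chi_{k+1}\overline{\chi_k}$ and $u=t_{k+1}-t_k$. By the triangle inequality,
\[\D^2(1,\xi(n)n^{iu};y,N)\ll\log\log\LL.\]
The modulus of $\xi$ is at most $y$, and $|u|\le2N^2$. In this range, the bound for sifted $L$-functions in \cite[Section 4]{Kou} gives
\[\prod_{p>y}\big|1-\xi(p)p^{-1-1/\LL+iu}\big|^{-1}\ll1,\]
unless $\xi$ is principal and $|u|\le1/\log y$. That bound would make the squared distance at least $\frac14\log\LL-O(1)$. So for large $k$ we are in the exceptional case, where the squared distance is $\log(1+|u|\LL)+O(1)$.

Thus $\chi_k$ is eventually equal to a fixed $\chi$, and $|t_{k+1}-t_k|\ll k^{O(1)}2^{-k}$. The $t_k$ converge to some $t$ with $|t-t_k|\ll k^{O(1)}2^{-k}$, so $\D^2(n^{it},n^{it_k};1,N_k)\ll\log k$. If $N_{k-1}<x\le N_k$, the value of $R$ at $N_k$ is below $e^{\sqrt{\log x}}$. The triangle inequality completes the proof.
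\end{proof}

\section{A power saving at the primes}\label{s4}

Fix $\chi$ and $t$ from Proposition \ref{allscales}. Let $m$ be the conductor of $\chi$, and define $h$ by \eqref{defh}.

\begin{prop}\label{power}
We have $\sum_d|h(d)|d^{-19/20}<\infty$.
\end{prop}

\subsection{Comparing small and large primes}
Put $\Delta(a,b)=\sum_{a<p\le b}|h(p)|^2/p$. For $a\ge m$ this is at most $2\D^2(f,\chi(n)n^{it};a,b)$. The following lemma expresses the fact that primes larger than $L$ add a flat component to the spectrum, which the filter $K$ cannot remove.

\begin{lem}\label{compare}
Let $x$ be large, and define $\LL,Z,L$ by \eqref{param} with $N=x$. If $L\le y\le x$ and $u=\log x/\log y$, then
\[\min(1,\Delta(L,y))\ll\Delta(y,x)+e^{-Z}+\LL^{O(1)}e^{-u/4}.\]
\end{lem}
\begin{proof}
With $K$ as in Lemma \ref{filter}, define
\[\|a\|_X^2=\frac1X\int_\T K(\theta)|S_a(X,\theta)|^2d\theta\le\frac WX\sum_{n\le X}|a(n)|^2.\]
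Write $\|a\|_*$ for the limit as $X\to\infty$, when it exists. Let $f_0(n)=f(n)n^{-it}$. By partial summation, its exponential sums up to $x$ are $O(\LL e^Z)$ on $E$, so $\|f_0\|_x^2\ll e^{-Z}$.

Let $f_y$ be the multiplicative function equal to $f_0$ at powers of primes up to $y$, and to $\chi$ at powers of larger primes. For $p>m$ put $g(p^v)=f_0(p^v)\overline\chi(p)^v$, so that $|g(p)-1|=|h(p)|$.

\emph{The large primes.} We have $f_0(n)=f_y(n)\prod g(p^v)$, where the product is over $p^v\|n$ with $p>y$. Let $a(n)=\sum(g(p^v)-1)$, over the same prime powers. Then
\[\Big|\prod g(p^v)-e^{a(n)}\Big|\le\min\Big(2,\sum|g(p^v)-1|^2\Big).\]
Put $\Delta'=\Delta(y,x)+1/y$. By the Tur\'an--Kubilius inequality, $a(n)$ has mean square distance $O(\Delta')$ on $n\le x$ from a constant $a_0$ with $0\le-\operatorname{Re}a_0\ll\Delta'$. The exponential is $1$-Lipschitz on the left half-plane. So $f_0-e^{i\operatorname{Im}a_0}f_y$ has mean square $O(\Delta')$ on $n\le x$, and
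\begin{equation}\label{c1}
\|f_y\|_x^2\ll\Delta(y,x)+e^{-Z}.
\end{equation}

\emph{Passing to the limit.} Write $f_y=\chi*h_y$. Then $h_y$ is supported on $y$-smooth numbers and $|h_y(p^v)|\le2$. Split $f_y=f^\flat+f^\sharp$ according to whether the argument of $h_y$ is at most $x^{1/4}$ or not. By Rankin's trick, the mean square of $f^\sharp$ on any interval $[1,X]$ is at most
\[e^{-u/4}\sum_{d,d'}\frac{|h_y(d)h_y(d')|\,d^{1/\log y}}{[d,d']}\ll\LL^{O(1)}e^{-u/4}.\]
Expanding the correlations of $f^\flat$ and counting in residue classes gives $\|f^\flat\|_x^2=\|f^\flat\|_*^2+O(x^{-1/3})$. Hence
\begin{equation}\label{c2}
\|f_y\|_*^2\ll\|f_y\|_x^2+\LL^{O(1)}e^{-u/4}+x^{-1/3}.
\end{equation}

\emph{The limit.} We have $f_y=f_L\prod_{L<p\le y}g_p$, where $g_p(n)=g(p^{v_p(n)})$. By the Chinese remainder theorem, the limiting correlations of $f_y$ exist and factor accordingly. Write $\E$ for the limiting mean.

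Let $0<|k|<L<p$. Then $p$ cannot divide both $n$ and $n+k$, so the correlation of $g_p$ at shift $k$ is $\gamma_p=1+2\operatorname{Re}\E(g_p-1)>0$, independently of $k$. At shift $0$ it is $\beta_p=\E|g_p|^2\le1$. Moreover,
\[\beta_p-\gamma_p=\E|g_p-1|^2\ge\frac{|h(p)|^2}{2p}.\]
Since $\widehat K(0)=1$ and $K$ has degree less than $L$,
\[\|f_y\|_*^2=\|f_L\|_*^2\prod_{L<p\le y}\gamma_p+\E|f_y|^2\Big(1-\prod_{L<p\le y}\frac{\gamma_p}{\beta_p}\Big)\ge\delta\big(1-e^{-\Delta(L,y)/2}\big).\]
Together with \eqref{c1} and \eqref{c2}, this proves the lemma.
\end{proof}

\subsection{Iterating the comparison}

\begin{proof}[Proof of Proposition \ref{power}]
First take $u=(\log\log x)^2$ in Lemma \ref{compare}, so that the last two terms are $O(1/\log x)$. Fix $\theta\in(2c,1)$ and put $a(T)=\Delta(\exp(T^\theta),e^T)$. For large $T$, the interval $(e^T,e^{T^2}]$ contains $I\gg\log T/\log\log T$ disjoint intervals of the form $(x^{1/u},x]$. For each of them $L\le\exp(T^\theta)$. Averaging the lemma over these intervals gives
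\begin{equation}\label{iterate}
\min(1,a(T))\ll\frac{\Delta(e^T,e^{T^2})}I+\frac1T.
\end{equation}
By Proposition \ref{allscales}, $\Delta(e^T,e^{T^2})\ll\log\log T$, so $a(T)\to0$.

Let $a^*(T)=\sup_{T'\ge T}a(T')$. The interval $(e^T,e^{T^2}]$ is covered by boundedly many of the intervals defining $a(T')$ with $T'\ge T$. So $\Delta(e^T,e^{T^2})\ll a^*(T)$, and \eqref{iterate} gives $a^*(T)\le\frac12a^*(T)+O(1/T)$ for large $T$. Hence $a(T)\ll1/T$. Summing along the sequence $T,T^{1/\theta},T^{1/\theta^2},\dots$, we obtain
\begin{equation}\label{logdecay}
\Delta(z,\infty)\ll1/\log z.
\end{equation}

Now let $z$ be a large integer. Choose $x$ with $e^{4Z}=z$, and take $u=8Z$ in Lemma \ref{compare}. Then $\log y=\LL^{1-c}/8$. Since $c<1/2$, there are constants $C$ and $b>1$ such that $z'=\lfloor y\rfloor$ satisfies
\[\Delta(z,\infty)\le C\big(\Delta(z',\infty)+z^{-1/4}\big),\qquad\log z'\ge(\log z)^b.\]
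After $k$ iterations the remaining term is $O(C^k(\log z)^{-b^k})$ by \eqref{logdecay}, and this tends to zero. So $\Delta(z,\infty)\ll z^{-1/4}$.

Cauchy--Schwarz now gives $\sum_{p\sim z}|h(p)|/p\ll z^{-1/8}$. As $|h(p^v)|\le2$, the Euler product of $\sum|h(d)|d^{-19/20}$ converges.
\end{proof}

\section{Rational approximation}\label{s5}

\subsection{The general case}
We keep the hypotheses and notation of Section \ref{s4}. Put $h_0(d)=h(d)d^{-it}$ and
\[\gamma(r)=\sum_{k\ge1}\frac{h_0(rk)\overline\chi(k)}k.\]
By Proposition \ref{power} this series converges absolutely, and M\"obius inversion is justified:
\begin{equation}\label{invert}
h_0(d)=\sum_{k\ge1}\frac{\mu(k)\overline\chi(k)\gamma(dk)}k.
\end{equation}
The next lemma is a version of \cite[Lemma 4.5]{BPT} which is uniform in the denominator.

\begin{lem}\label{rational}
For $r\ge1$ and $(a,mr)=1$,
\[\Big|S_f\Big(x,\frac a{mr}\Big)\Big|=\frac{|\gamma(r)|\,x}{|1+it|\,r\sqrt m}+O(rx^{19/20}).\]
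\end{lem}
\begin{proof}
We have $f_0=\chi*h_0$. The function $n\mapsto\chi(n)\e(adn/(mr))$ has period $mr$. Its mean is zero unless $r\mid d$, as one sees by shifting $n$ by $m$. If $d=rk$, its mean is $\overline\chi(ak)\tau(\chi)/m$, where the Gauss sum $\tau(\chi)$ has modulus $\sqrt m$. Summing over $d$ gives
\[S_{f_0}\Big(x,\frac a{mr}\Big)=\frac{\overline\chi(a)\tau(\chi)\gamma(r)}{mr}\,x+O\Big(r\sum_d|h(d)|\min\Big(1,\frac xd\Big)\Big).\]
The error is $O(rx^{19/20})$ by Proposition \ref{power}. Partial summation restores the factor $n^{it}$.
\end{proof}

\begin{prop}\label{series}
We have
\[\sum_{r\ge1}\frac{\varphi(r)}r\cdot\frac{|\gamma(r)|}{\Psi(r^{100})}<\infty.\]
\end{prop}
\begin{proof}
It is enough to consider large $r$ with $|\gamma(r)|\ge r^{-2}$. Take $x=r^{100}$, so that the main term in Lemma \ref{rational} dominates. For $\al\in E$ and $(a,mr)=1$, partial summation and \eqref{hyp} give
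\[\frac{|\gamma(r)|x}r\ll\Big|S_f\Big(x,\frac a{mr}\Big)\Big|\ll\Big(1+x\Big|\al-\frac a{mr}\Big|\Big)\Psi(x).\]
Since $\Psi(x)=r^{o(1)}$, there is a constant $c_1>0$ such that
\[\Big|\al-\frac a{mr}\Big|>\frac{\vartheta(mr)}{mr},\qquad\vartheta(mr):=\frac{c_1|\gamma(r)|}{\Psi(r^{100})}.\]
Set $\vartheta=0$ at all other integers. The theorem of Koukoulopoulos and Maynard \cite{KM} says that if $\sum_q\vartheta(q)\varphi(q)/q$ diverges, then almost every $\al$ has infinitely many reduced approximations $|\al-a/q|\le\vartheta(q)/q$. As $E$ has positive measure, the series must converge.
\end{proof}

\begin{proof}[Proof of the first part of Theorem \ref{main}]
By \eqref{invert},
\[H(x)\le\sum_r|\gamma(r)|\sum_{k\mid r,\ k\ge r/x}\frac1k.\]
For $r\le x^2$, both the inner sum and $r/\varphi(r)$ are $O(\log\log x)$. By Proposition \ref{series}, these terms contribute $O(\Psi(x^{200})(\log\log x)^2)$. For $r>x^2$, the inner sum is at most $r^{-1/2+o(1)}\ll\varphi(r)/(r\Psi(r^{100}))$, so these terms contribute $O(1)$.
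\end{proof}

\subsection{Completely multiplicative functions}

\begin{proof}[Proof of the lower bounds in Theorem \ref{integer}]
For a pair $(\chi,t)$, let $\mathcal S=\{p:f(p)\ne\chi(p)p^{it}\}$. Complete multiplicativity gives
\begin{equation}\label{cm}
h(p^v)=f(p)^{v-1}\big(f(p)-\chi(p)p^{it}\big)\qquad(v\ge1).
\end{equation}
If $\mathcal S$ contains $k'$ primes, counting the integers composed of them shows that $H(x)\gg(\log x)^{k'}$.

Suppose that $S_f(x,\al)\ll_\al(\log x)^a$ on a set of positive measure, where $a\ge0$. Theorem \ref{main} supplies a pair with $H(x)\ll(\log x)^a(\log\log x)^2$. For this pair $k(f)\le|\mathcal S|\le a$. Letting $a$ run through the rationals, we see that the upper limit in Theorem \ref{integer} is at least $k(f)$ almost everywhere.

Suppose next that $a=k=k(f)\ge1$. Then $|\mathcal S|=k$. If the set of prime factors of $r$ is exactly $\mathcal S$, then \eqref{cm} gives
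\[|\gamma(r)|=\prod_{p\in\mathcal S}\frac{|f(p)-\chi(p)p^{it}|}{|1-f(p)\overline\chi(p)p^{-1-it}|}\gg1,\qquad\frac{\varphi(r)}r\gg1.\]
The $n$th such $r$ satisfies $(\log r)^k\ll n$. The series in Proposition \ref{series} therefore diverges, which is a contradiction. So $S_f(x,\al)/(\log x)^k$ is unbounded for almost all $\al$.
\end{proof}

\section{Sharpness of main results}\label{s6}

We finish with the upper bounds, adapting the argument of \cite[Proposition 5.2]{BPT}. Let $\chi$ be any primitive character, of conductor $m$, and let $t\in\R$. Write $\|\theta\|$ for the distance from $\theta$ to the nearest integer. By \cite[Proposition 2.2]{BPT}, $\sum_{n\le y}\chi(n)n^{it}\e(n\theta)\ll_{m,t}\|m\theta\|^{-1}$ uniformly in $y$. So for irrational $\al$,
\begin{equation}\label{upper}
S_f(x,\al)\ll\sum_{d\le x}\frac{|h(d)|}{\|md\al\|}.
\end{equation}
We also use the estimate
\begin{equation}\label{integral}
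\int_0^1\min\big(U,\|md\al\|^{-1}\big)\,d\al\ll\log2U\qquad(U\ge1).
\end{equation}

\begin{proof}[Proof of the second part of Theorem \ref{main}]
By the Borel--Cantelli lemma, almost every $\al$ satisfies $\|md\al\|\gg_\al d^{-2}$. Put $x_k=2^{2^k}$. By \eqref{integral}, the function
\[\sum_{k\ge1}\frac1{k^22^kH(x_k)}\sum_{d\le x_k}|h(d)|\min\big(d^2,\|md\al\|^{-1}\big)\]
is integrable, and hence finite almost everywhere. For almost all $\al$ and for $x_{k-1}<x\le x_k$, \eqref{upper} now gives
\[S_f(x,\al)\ll_\al k^22^kH(x_k)\ll H(x^2)\log x\,(\log\log x)^2.\qedhere\]
\end{proof}

\begin{proof}[Proof of the upper bounds in Theorem \ref{integer}]
We may assume that $k=k(f)$ is finite, and choose $(\chi,t)$ with $|\mathcal S|=k$. If $k=0$, then \eqref{upper} shows that the sum is bounded. Otherwise $h$ is bounded and is supported on the integers $d_1<d_2<\cdots$ composed of primes in $\mathcal S$.

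Almost every $\al$ satisfies $\|md_n\al\|\gg_\al n^{-2}$. By \eqref{integral}, it follows that
\[\sum_{n\ge1}\frac1{n(\log2n)^3\,\|md_n\al\|}<\infty\]
for almost all $\al$. Only $O((\log x)^k)$ of the $d_n$ are at most $x$, so \eqref{upper} gives $S_f(x,\al)\ll_\al(\log x)^k(\log\log x)^3$.
\end{proof}

\end{document}
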